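\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\udim}{\overline{\dim}}

\title{Hyperbolic branching Brownian motion:\\ the multifractal spectrum of the limit measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
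\maketitle

\begin{abstract}
The empirical measure of branching Brownian motion in hyperbolic space converges to a random measure $\mu_\infty$ on the sphere at infinity. In the hyperbolic plane, Geldbach \cite{Gel} proved that $\mu_\infty$ has Hausdorff dimension $(2\beta)\wedge1$, with $\beta$ the branching rate. We determine the whole multifractal spectrum of $\mu_\infty$, for every $\beta$ and in every dimension. We also find the optimal H\"older exponent and the critical integrability exponent of the density. In the plane the H\"older exponent is $1\wedge 2\beta/(1+\sqrt{8\beta})$, rather than the predicted $1\wedge2\beta$, and $\mu_\infty$ is singular at the critical rate $\beta=1/2$. Finally, we compute the dimension of $\mu_\infty$ for branching random walks on hyperbolic groups. The formula conjectured in \cite{Gel} holds when $\beta$ is at most the entropy of the walk, and fails in general.
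\end{abstract}

\section{Introduction}

A branching population whose particles escape to infinity leaves two traces on the boundary of its state space. One is the set $\Lambda$ of points that particles approach. The other is the limit $\mu_\infty$ of the empirical measures, which records the proportion of the population that goes in each direction. The Hausdorff dimension of $\mu_\infty$ describes the mass of a small ball around a point sampled from $\mu_\infty$. Properties such as H\"older continuity depend instead on the exceptional points, where this mass is unusually large or small. The multifractal spectrum gives the size of each set of exceptional points. In this paper we compute it for branching Brownian motion (BBM) in hyperbolic space.

For BBM in the hyperbolic plane with branching rate $\beta$, Lalley and Sellke \cite{LS} proved that $\dim\Lambda=\frac12(1-\sqrt{1-8\beta})$ if $\beta\le1/8$, and that $\Lambda$ is the whole circle otherwise. See \cite{KPS} for higher dimensions and \cite{SWX} for hyperbolic groups. The measure $\mu_\infty$ was constructed for branching Markov chains in \cite{CH,KW} and for hyperbolic BBM by Woess \cite{Woe}. Geldbach \cite{Gel} showed that in the plane $\dim\mu_\infty=(2\beta)\wedge1$, that $\mu_\infty$ has a density for $\beta>1/2$, and that its distribution function is H\"older continuous of every order below $(1/2)\wedge(\beta/6)$. To our knowledge these are the best results on the fine structure of $\mu_\infty$ so far.

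Several other works are close to ours. Lai, Ma and Wang \cite{LMW} decompose the limit set of a transient branching random walk on a free group according to the speed of escape. Their dimension formula is the discrete counterpart of \eqref{eq:f} below. Brieussel, Kaiser, Kl\"otzer and Sava-Huss \cite{BKKS} show that the Shannon entropy of the empirical measure of a branching random walk on a group grows at rate $\beta\wedge h$, the quantity that appears in Theorem \ref{thm:3}. The multifractal analysis of random cascades under separation conditions is classical \cite{HW,AP,Bar}, and we borrow from it the use of auxiliary tilted measures. In our model different families overlap, as they do for the projections of Mandelbrot measures analysed by Barral and Feng \cite{BF}.

\subsection{The model}

Fix $d\ge1$; the plane is the case $d=1$. Let $\HH=\RR^d\times(0,\infty)$ carry the metric $(|\dd x|^2+\dd y^2)/y^2$, with distance $\rho$ and origin $o=(0,1)$. We identify $\HH$ with the ball model $\DD$ centred at $o$. The boundary $\RR^d\cup\{\infty\}$ then corresponds, by stereographic projection, to the sphere $\partial\DD$, which has its Euclidean metric and its uniform probability measure $\sigma$.

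Hyperbolic Brownian motion $Z_t=(X_t,Y_t)$ started at $o$ is given by
\[
Y_t=\exp\big(B_t-\tfrac d2t\big),\qquad X_t=\int_0^tY_s\,\dd B'_s,
\]
for independent Brownian motions $B$ in $\RR$ and $B'$ in $\RR^d$. Put $\psi(\theta)=\theta(\theta-d)/2$. Then
\begin{equation}\label{eq:mom}
\EE[Y_t^\theta]=e^{\psi(\theta)t}\quad(\theta\in\RR),\qquad \EE|X_{n+1}-X_n|^\theta=C_\theta e^{\psi(\theta)n}\quad(\theta>0),
\end{equation}
with $C_\theta=\EE|X_1|^\theta<\infty$. Started from $z=(x,y)$, the process converges to a point of $\RR^d$ whose law $\omega_z$ has as density the Poisson kernel
\[
k(z,\xi)=c_d\Big(\frac{y}{y^2+|x-\xi|^2}\Big)^d .
\]

Hyperbolic BBM starts with one particle at $o$. Each particle follows a hyperbolic Brownian motion and splits in two at rate $\beta>0$, independently of the others. We write $\cN(t)$ for the population at time $t$, $Z_u(s)=(X_u(s),Y_u(s))$ for the position of the ancestor of $u$ at time $s$, and $(\cF_t)$ for the natural filtration. By the many-to-one formula, the expected sum over $\cN(t)$ of a functional of the ancestral path is $e^{\beta t}$ times its expectation for a single path. Our object of study is the almost sure weak limit
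\[
\mu_\infty=\lim_{t\to\infty}\frac1{|\cN(t)|}\sum_{u\in\cN(t)}\delta_{Z_u(t)},
\]
a probability measure on $\partial\DD$ (see Lemma \ref{lem:M}).

\subsection{Results}

For a finite measure $\nu$, let $\ldim(\nu,\xi)$ and $\udim(\nu,\xi)$ be the lower and upper limits of $\log\nu(B(\xi,r))/\log r$ as $r\to0$, where balls are closed. If they agree we write $\dim(\nu,\xi)$. For a set, $\dim$ denotes Hausdorff dimension, with $\dim\emptyset=0$. Define
\[
f(\alpha)=\alpha-\frac{(2\beta-d\alpha)^2}{8\alpha\beta},\qquad
\alpha_-=\frac{2\beta}{d+\sqrt{8\beta}},\qquad
\alpha_+=\begin{cases}\dfrac{2\beta}{|d-\sqrt{8\beta}|}&\text{if }\beta\le d^2/2,\\[2mm] d&\text{if }\beta> d^2/2,\end{cases}
\]
so that $\alpha_+=\infty$ when $\beta=d^2/8$. Let $I=[\alpha_-\wedge d,\alpha_+]\cap\RR$. Let $F=f$ on $I$, with one exception: $F(d)=d$ if $\beta>d^2/2$.

\begin{thm}\label{thm:1}
Let $d\ge1$ and $\beta>0$.
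\begin{enumerate}[label=(\roman*)]
\item Almost surely, $\dim(\mu_\infty,\xi)=(2\beta/d)\wedge d$ for $\mu_\infty$-almost every $\xi$.
\item Almost surely, $\ldim(\mu_\infty,\xi)\in I\cup\{\infty\}$ for every $\xi\in\partial\DD$.
\item For each $\alpha\in I$, almost surely,
\[
\dim\{\xi:\ldim(\mu_\infty,\xi)=\alpha\}=\dim\{\xi:\dim(\mu_\infty,\xi)=\alpha\}=F(\alpha).
\]
\item If $\beta>d^2/8$, then almost surely $\udim(\mu_\infty,\xi)\le\alpha_+$ for every $\xi$, and $\dim(\mu_\infty,\xi)=\alpha_+$ for $\sigma$-almost every $\xi$. In particular $\mu_\infty$ has full support.
\end{enumerate}
\end{thm}

For $d=1$, part (i) strengthens \cite[Theorem 1.1]{Gel} to exact dimensionality. That theorem corresponds to one point of the spectrum, the one where $F(\alpha)=\alpha$. The Lalley--Sellke dimension is another: for $\beta\le d^2/8$ the supremum of $F$ is $\frac12(d-\sqrt{d^2-8\beta})$, and for $\beta>d^2/8$ it is $d$. Thus the spectrum detects the recurrence threshold, although $\dim\mu_\infty$ does not. If $\beta>d^2/2$ and $\alpha_-<d$, then $F$ jumps upwards at $d$. It is then not concave, so it cannot be the Legendre transform predicted by the multifractal formalism.

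For the next theorem put $\beta_1=(3+\sqrt5)d^2/4$ and $\beta_2=(3+2\sqrt2)d^2/2$. Note that $\alpha_-<d$ exactly when $\beta<\beta_2$. Let
\[
q_*=\begin{cases}2\beta/d^2&\text{if }d^2/2<\beta\le\beta_1,\\ d/(d-\alpha_-)&\text{if }\beta_1\le\beta<\beta_2,\\ \infty&\text{if }\beta\ge\beta_2.\end{cases}
\]

\begin{thm}\label{thm:2}
For every $d\ge1$ and $\beta>0$, with probability one:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{\xi,r}r^{-\gamma}\mu_\infty(B(\xi,r))$ is finite for $0<\gamma<\alpha_-\wedge d$ and infinite for $\gamma>\alpha_-\wedge d$.
\item $\mu_\infty$ is singular with respect to $\sigma$ if $\beta\le d^2/2$, and absolutely continuous if $\beta>d^2/2$.
\item If $\beta>d^2/2$, the density is in $L^q(\sigma)$ for $1\le q<q_*$ and is not in $L^q(\sigma)$ for $q>q_*$. It is continuous if $\beta>\beta_2$.
\end{enumerate}
\end{thm}

For $d=1$, part (i) gives the optimal H\"older exponent of the distribution function. For all $\beta<\beta_2$ it is strictly smaller than the value $1\wedge2\beta$ predicted in \cite{Gel}. That value is proved there for the part of the measure carried by typical particles, whereas the exponent of $\mu_\infty$ is set by the fastest particles. The case $\beta=1/2$ of part (ii) answers \cite[Question 5.1]{Gel}.

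Our last result concerns a non-elementary hyperbolic group $\Gamma$ with a word norm $|\cdot|$. We give $\partial\Gamma$ a visual metric, comparable to $a^{-(\xi|\eta)}$, where $a>1$ and $(\cdot|\cdot)$ is the Gromov product. Let $\chi$ be a probability measure whose support is finite and generates $\Gamma$ as a semigroup. Let $\ell>0$ be the speed and $h$ the asymptotic entropy of the $\chi$-random walk. In the branching random walk, the offspring number is at least one, has mean $e^\beta>1$ and has finite variance. Each child takes an independent $\chi$-step from the position of its parent.

\begin{thm}\label{thm:3}
Almost surely, the limit $\mu_\infty$ of the empirical measures of this branching random walk satisfies
\[
\dim(\mu_\infty,\xi)=\frac{\beta\wedge h}{\ell\log a}\qquad\text{for $\mu_\infty$-almost every }\xi\in\partial\Gamma.
\]
\end{thm}

The conjecture in \cite[Question 5.4]{Gel} is that the dimension equals $\frac{\beta}{\ell\log a}\wedge\dim\partial\Gamma$. One always has $h/(\ell\log a)\le\dim\partial\Gamma$, so the conjecture is true for $\beta\le h$. This inequality is strict when $\chi$ is symmetric and $\Gamma$ is not virtually free \cite{GMM}, and then the conjecture fails for every $\beta>h$.

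The proofs are guided by the following picture. A particle with $Y_u(t)\approx e^{-vt}$ places mass about $e^{-\beta t}$ in a ball of radius $e^{-vt}$, which produces the local dimension $\alpha=\beta/v$. There are about $\exp(\beta t-(v-d/2)^2t/2)$ such particles, and for $v=\beta/\alpha$ we have
\begin{equation}\label{eq:f}
f(\alpha)=\frac{\beta-\frac12(v-\frac d2)^2}{v}=d-\frac{\frac12(v+\frac d2)^2-\beta}{v}.
\end{equation}
The typical particles of \cite{Gel} are those with $v=d/2$. The main difficulty is that many unrelated particles can contribute to the same ball. In Section \ref{sec:speed} we follow a particle of speed $v$ and obtain the lower bound on the spectrum. In Section \ref{sec:upper} we show that the mass of a ball is controlled by the largest contribution of a single particle, and we finish the proof of Theorem \ref{thm:1}. Theorems \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:reg} and \ref{sec:groups}. Section \ref{sec:open} lists some open questions.

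\section{Particles with a given speed}\label{sec:speed}

Unless we say otherwise, balls are Euclidean balls in $\RR^d$. Stereographic projection is smooth and locally bi-Lipschitz, and the law of the BBM is invariant under rotations of $\DD$. Finitely many rotated copies of the interior of $K=[0,1]^d$ cover the sphere. It is therefore enough to prove local statements on $K$. Constants $c,C$ may change from line to line, and may be random in almost sure estimates.

We use two elementary facts about a finite measure $\nu$.
\begin{enumerate}[label=(D\arabic*)]
\item If $\ldim(\nu,\cdot)\ge s$ almost everywhere, then every set of positive measure has dimension at least $s$.
\item If a set $A$ can be covered by $O(r^{-s})$ sets of diameter at most $r$ as $r\to0$, then $\udim(\nu,\cdot)\le s$ almost everywhere on $A$.
\end{enumerate}
The first is the mass distribution principle. For the second, note that $\{\xi\in A:\nu(B(\xi,r))\le r^{s+\eps}\}$ has measure $O(r^\eps)$, and apply Borel--Cantelli along $r=2^{-j}$.

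For $\lambda\in\RR$ let
\[
w^\lambda_u(t)=Y_u(t)^{-\lambda}e^{-(\beta+\psi(-\lambda))t},\qquad W_t(\lambda)=\sum_{u\in\cN(t)}w_u^\lambda(t).
\]
This is the additive martingale of the one-dimensional BBM $(-\log Y_u(t)-\frac d2t)$. It converges almost surely. If $\lambda^2<2\beta$, it also converges in $L^1$ and its limit is almost surely positive. If $\lambda^2\ge2\beta$, its limit is zero. See \cite{Kyp} for these facts. We write $W$ for the limit of $W_t(0)=e^{-\beta t}|\cN(t)|$.

Let $\cN(\infty)$ be the compact space of rays of the genealogical tree. For $\lambda^2<2\beta$, let $m_\lambda$ be the measure on $\cN(\infty)$ which gives the rays through a particle $u$ the mass $\lim_{s\to\infty}\sum_{u'\in\cN(s),\,u'\succeq u}w^\lambda_{u'}(s)$. Integrating $m_\lambda$ against $\PP$ gives a probability measure $\QQ_\lambda$ on pairs consisting of a BBM and a ray, called the spine. This construction goes back to \cite{KP}. Put $v=\lambda+d/2$. The spine decomposition \cite{CR,HH} states that under $\QQ_\lambda$:
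\begin{itemize}
\item the spine $(X_t,Y_t)$ satisfies $Y_t=\exp(B_t-vt)$ and $\dd X_t=Y_t\,\dd B'_t$, for independent Brownian motions $B,B'$;
\item it splits at the times $t_1<t_2<\cdots$ of an independent Poisson process of rate $2\beta$;
\item given the $\sigma$-algebra $\cG$ generated by its path and the $t_i$, the particles that split off start independent ordinary BBMs.
\end{itemize}

Suppose that $v>0$. Then $\int_0^\infty Y_t^2\,\dd t<\infty$ along the spine, so $\pi(u)=\lim_tX_u(t)$ exists for $m_\lambda$-almost every ray $u$. Let $\nu_\lambda$ be the image of $m_\lambda$ under $\pi$, and put $M=\nu_0$. The main result of this section is the following.

\begin{prop}\label{prop:spine}
Let $\lambda^2<2\beta$, $v=\lambda+d/2>0$ and $\alpha=\beta/v$. Almost surely, for $\nu_\lambda$-almost every $\xi$,
\[
\ldim(\nu_\lambda,\xi)\ge f(\alpha)\wedge d\qquad\text{and}\qquad \alpha\wedge\alpha_+\le\ldim(M,\xi)\le\udim(M,\xi)\le\alpha .
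\]
\end{prop}

Before proving it we identify $M$ and bound its fractional moments. By the branching property,
\begin{equation}\label{eq:branch}
M=e^{-\beta t}\sum_{u\in\cN(t)}M^u,\qquad \EE[M\mid\cF_t]=e^{-\beta t}\sum_{u\in\cN(t)}\omega_{Z_u(t)}.
\end{equation}
Here, given $\cF_t$, the $M^u$ are independent copies of $M$ moved by the maps $\eta\mapsto X_u(t)+Y_u(t)\eta$. Their total masses $W_u$ are independent copies of $W$.

\begin{lem}\label{lem:M}
Almost surely, the empirical measures converge weakly to $\mu_\infty=M/W$.
\end{lem}

\begin{proof}
This is the martingale argument of \cite{Woe}. Let $\varphi$ be continuous on $\overline\DD$. The function $H(z)=\int\varphi\,\dd\omega_z$ extends continuously to $\overline\DD$ and agrees with $\varphi$ on $\partial\DD$. By \eqref{eq:branch} and martingale convergence, $e^{-\beta t}\sum_uH(Z_u(t))\to\int\varphi\,\dd M$. Moreover
\[
e^{-\beta t}\sum_uY_u(t)^{d/2}=e^{-d^2t/8}W_t(-d/2)\to0,
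\]
so the proportion of particles in any compact subset of $\HH$ tends to zero. Hence we may replace $H$ by $\varphi$ in the limit.
\end{proof}

Call a pair $(q,\theta)$ \emph{admissible} if $0<q\le1$, $d/2<\theta\le d$ and $\psi(\theta)=\beta(q-1)$. Then
\begin{equation}\label{eq:adm}
\sup\{\theta/q:(q,\theta)\text{ admissible}\}\ge\alpha_+ .
\end{equation}
Indeed, for $\beta\ge d^2/2$ take $(1,d)$. For $d^2/8<\beta<d^2/2$ take $\theta=\sqrt{2\beta}$ and $q=2-d/\sqrt{2\beta}$. For $\beta\le d^2/8$ every $q\in(0,1]$ occurs in an admissible pair, so the supremum is infinite.

\begin{lem}\label{lem:frac}
Let $(q,\theta)$ be admissible and $0<\gamma<\theta$. Then $\EE[M(B(\xi,r))^q]\le Cr^\gamma$ for all $\xi\in\RR^d$ and $r>0$.
\end{lem}

\begin{proof}
Since $\EE[W^q]\le1$, we may assume that $r\le1/2$ and $\gamma>d/2$. On the sphere, $B(\xi,r)$ lies within distance $2r$ of $\xi$. A rotation taking $\xi$ to $\infty$ therefore maps it into $\{|x|>1/(2r)\}\cup\{\infty\}$. A ray that ends in this set satisfies $|X_u(n)-X_u(n-1)|\ge1/(4n^2r)$ for some $n\ge1$. Thus
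\[
M\big(|x|>1/(2r)\big)\le\sum_{n\ge1}\sum_{u\in\cN(n)}e^{-\beta n}W_u\,\mathbf 1\big\{|X_u(n)-X_u(n-1)|\ge1/(4n^2r)\big\}.
\]
By subadditivity of $x\mapsto x^q$, the many-to-one formula, Markov's inequality and \eqref{eq:mom},
\[
\EE[M(B(\xi,r))^q]\le C\sum_{n\ge1}e^{\beta(1-q)n}(n^2r)^\gamma e^{\psi(\gamma)n}.
\]
The series converges because $\psi(\gamma)<\psi(\theta)=\beta(q-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spine}]
It suffices to prove the inequalities $\QQ_\lambda$-almost surely at the endpoint $\xi=X_\infty$ of the spine. This point is $\cG$-measurable. Write $w^\lambda(t)$ for the weight of the spine. By the law of large numbers and \eqref{eq:f},
\begin{equation}\label{eq:lln}
t_i\sim i/(2\beta),\qquad Y_t=e^{-vt+o(t)},\qquad w^\lambda(t)=e^{-(\beta-\lambda^2/2)t+o(t)}=e^{-vf(\alpha)t+o(t)}.
\end{equation}
The $m_\lambda$-mass of the rays that follow the spine until time $t$ is $w^\lambda(t)$ times a finite variable whose law does not depend on $t$. So the spine has mass zero, which means that $m_\lambda$ almost surely has no atoms. This applies to $m_0$ too. Sorting rays by the time at which they leave the spine, we get
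\[
\nu_\lambda=\sum_iw^\lambda(t_i)\,\nu^i,\qquad M=\sum_ie^{-\beta t_i}M^i .
\]
Given $\cG$, the pairs $(\nu^i,M^i)$ are independent samples from the $\PP$-law of $(\nu_\lambda,M)$, moved by $\eta\mapsto X_{t_i}+Y_{t_i}\eta$.

The mean of $\nu_\lambda$ under $\PP$ is the law of $X_\infty$ under $\QQ_\lambda$. This is a mixture of Gaussians, with density bounded by $\QQ_\lambda[(2\pi\int_0^1Y_t^2\,\dd t)^{-d/2}]<\infty$. Hence, for $0<\gamma<f(\alpha)\wedge d$,
\[
\QQ_\lambda\big[\nu_\lambda(B(\xi,r))\mid\cG\big]\le Cr^\gamma\sum_iw^\lambda(t_i)Y_{t_i}^{-\gamma}.
\]
Similarly, if $(q,\theta)$ is admissible and $0<\gamma<\theta\wedge q\alpha$, Lemma \ref{lem:frac} gives
\[
\QQ_\lambda\big[M(B(\xi,r))^q\mid\cG\big]\le Cr^\gamma\sum_ie^{-\beta qt_i}Y_{t_i}^{-\gamma}.
\]
Both series converge by \eqref{eq:lln}. Apply Markov's inequality and Borel--Cantelli, conditionally on $\cG$, along $r=2^{-j}$. We find $\ldim(\nu_\lambda,\xi)\ge f(\alpha)\wedge d$ and $\ldim(M,\xi)\ge\alpha\wedge(\theta/q)$. Together with \eqref{eq:adm}, this proves both lower bounds.

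For the upper bound, fix $\eps\in(0,v)$. Given $Y$ and the splitting times, the coordinates of $\xi-X_{t_i}$ are centred Gaussians of variance $\int_{t_i}^\infty Y_t^2\,\dd t=e^{-2vt_i+o(t_i)}$. By Borel--Cantelli, $B(X_{t_i},Y_{t_i})\subset B(\xi,e^{-(v-\eps)t_i})$ for large $i$. The variables $M^i(B(X_{t_i},Y_{t_i}))$ are independent copies of $M(B(0,1))$, which has positive mean. So they exceed some $c>0$ along a sequence of indices $i_j$ with $i_{j+1}/i_j\to1$. For large indices $i$ in this sequence,
\[
M\big(B(\xi,e^{-(v-\eps)t_i})\big)\ge ce^{-\beta t_i}.
\]
By monotonicity in the radius, $\udim(M,\xi)\le\beta/(v-\eps)$. Let $\eps\to0$.
\end{proof}

\begin{cor}\label{cor:lower}
Theorem \ref{thm:1}(i) holds. Moreover, for each $\alpha\in I$ with $F(\alpha)>0$ there is $\lambda$ such that, almost surely, $\nu_\lambda\neq0$ and
\[
\dim(M,\xi)=\alpha,\qquad \ldim(\nu_\lambda,\xi)\ge F(\alpha)\qquad\text{for $\nu_\lambda$-almost every }\xi.
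\]
\end{cor}

\begin{proof}
Take $\lambda=0$ in Proposition \ref{prop:spine}. Since $f(2\beta/d)=2\beta/d$, we get $(2\beta/d)\wedge d\le\ldim(M,\xi)$ and $\udim(M,\xi)\le2\beta/d$ for $M$-almost every $\xi$. Also $\udim(M,\xi)\le d$ almost everywhere by (D2). This proves Theorem \ref{thm:1}(i), and the second claim when $\beta\ge d^2/2$ and $\alpha=d$.

In the other cases take $v=\beta/\alpha$ and $\lambda=v-d/2$. By \eqref{eq:f}, the condition $f(\alpha)>0$ means $\lambda^2<2\beta$. The inequality $\alpha\le\alpha_+$ implies $v\ge\sqrt{2\beta}-d/2$, so $f(\alpha)\le d$, again by \eqref{eq:f}. Now apply Proposition \ref{prop:spine}.
\end{proof}

\section{From particles to all local dimensions}\label{sec:upper}

We now need estimates that hold at every boundary point. We treat balls of large mass first, and balls of small mass afterwards. Let $s_n(\xi)=\min_{u\in\cN(n)}|Z_u(n)-(\xi,0)|$ be the Euclidean distance from $\xi$ to the population at time $n$.

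\begin{prop}\label{prop:ball}
Let $0<\gamma'<\gamma\le d$. Almost surely there is $C<\infty$ such that, for all $\xi\in K$ and $r\le1$,
\[
M(B(\xi,r))\le Cr^{\gamma'}\Big(\sum_{n\ge0}(n+1)e^{-\beta n/2}s_n(\xi)^{-\gamma/2}\Big)^2 .
\]
\end{prop}

The proof rests on the next lemma, which bounds a sum over all particles in terms of its largest summands.

\begin{lem}\label{lem:max}
Let $H(z)=k(z,\xi)$ for a point $\xi$, or $H(z)=\omega_z(Q)$ for a cube $Q$. Let $A_n$ be the sum and $A_n^*$ the maximum of $b_u=e^{-\beta n}H(Z_u(n))$ over $u\in\cN(n)$. Put
\[
R_n=\frac{|A_{n+1}-A_n|}{\sqrt{A_nA_n^*}} .
\]
For every $p\ge2$ we have $\EE[R_n^p]\le C_p$, where $C_p$ does not depend on $n$ or $H$. Moreover,
\begin{equation}\label{eq:sqrt}
\sup_n\sqrt{A_n}\le\sqrt{A_0^*}+\sum_{n\ge0}R_n\sqrt{A_n^*}.
\end{equation}
\end{lem}

\begin{proof}
Up to a constant factor, $k(\cdot,\xi)$ is the function $y^d$ composed with an isometry. Since $\psi(d)=0$ and $\log y$ is $1$-Lipschitz for $\rho$, both choices of $H$ satisfy $\EE_z[H(Z_1)]=H(z)$ and $H(z')\le e^{d\rho(z,z')}H(z)$. Write $A_{n+1}-A_n=\sum_{u\in\cN(n)}b_u\zeta_u$, where
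\[
\zeta_u=e^{-\beta}\sum_{u'\in\cN(n+1),\,u'\succeq u}\frac{H(Z_{u'}(n+1))}{H(Z_u(n))}-1 .
\]
Given $\cF_n$, the $\zeta_u$ are independent and centred. Each $|\zeta_u|$ is bounded by a copy of $1+\sum_{u'\in\cN(1)}e^{d\rho(o,Z_{u'}(1))}$. The $p$-th moment of this sum is at most $\EE[|\cN(1)|^p]\,\EE[e^{pd\rho(o,Z_1)}]$. It is finite because $|\cN(1)|$ is geometric and $\cosh\rho(o,Z_1)=(1+|X_1|^2+Y_1^2)/(2Y_1)$. The Marcinkiewicz--Zygmund and Minkowski inequalities now give
\[
\EE\big[|A_{n+1}-A_n|^p\mid\cF_n\big]\le C_p\Big(\sum_ub_u^2\Big)^{p/2}\le C_p(A_nA_n^*)^{p/2}.
\]
This is the first claim. For the second, sum the inequalities $|\sqrt{A_{n+1}}-\sqrt{A_n}|\le|A_{n+1}-A_n|/\sqrt{A_n}=R_n\sqrt{A_n^*}$ and use $A_0=A_0^*$.
\end{proof}

Let $\mathcal D_j$ be the family of the $2^{jd}$ closed dyadic subcubes of $K$ of side $2^{-j}$. For $Q\in\mathcal D_j$, let $3Q$ be the concentric cube with three times the side.

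\begin{proof}[Proof of Proposition \ref{prop:ball}]
For $Q\in\mathcal D_j$, apply Lemma \ref{lem:max} with $H(z)=\omega_z(3Q)$. By \eqref{eq:branch}, $A_n\to M(3Q)$ almost surely. Let $\eps=(\gamma-\gamma')/2$. The probability that $R_n>(n+1)2^{\eps j}$ is at most $C_p(n+1)^{-p}2^{-\eps jp}$. For large $p$ this is summable over $n$, $j$ and $Q\in\mathcal D_j$. So almost surely $R_n\le C(n+1)2^{\eps j}$ for all $n$, $j$ and $Q$.

Given $\xi$ and $r$, choose $j$ with $2^{-j-1}<r\le2^{-j}$ and $Q\in\mathcal D_j$ containing $\xi$. Then $B(\xi,r)\subset3Q\subset B(\xi,4\sqrt d\,r)$. We claim that
\[
\omega_z(3Q)\le C\big(r/|z-(\xi,0)|\big)^\gamma .
\]
If $|z-(\xi,0)|\le8\sqrt d\,r$ this holds because $\omega_z$ is a probability measure. Otherwise it follows from $k(z,\eta)\le c_d|z-(\eta,0)|^{-d}$ and $\gamma\le d$. Thus $A_n^*\le Ce^{-\beta n}r^\gamma s_n(\xi)^{-\gamma}$, and \eqref{eq:sqrt} gives the result.
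\end{proof}

Let $v_*=d/2+\sqrt{2\beta}=\beta/\alpha_-$. For $\lambda=\sqrt{2\beta}$ we have $\beta+\psi(-\lambda)=\lambda v_*$, and $W_n(\lambda)$ is almost surely bounded. Since $\ell^p$ norms decrease in $p$, almost surely
\begin{equation}\label{eq:fast}
\sum_{u\in\cN(n)}Y_u(n)^{-\lambda}\le C_\lambda e^{\lambda v_*n}\quad\text{for all }\lambda\ge\sqrt{2\beta},\qquad \min_{u\in\cN(n)}Y_u(n)\ge ce^{-v_*n}.
\end{equation}
In particular $s_n(\xi)\ge ce^{-v_*n}$ for all $\xi$. The series in Proposition \ref{prop:ball} is then bounded uniformly in $\xi$ when $\gamma<\alpha_-$, and we obtain the following.

\begin{cor}\label{cor:holder}
For $0<\gamma<\alpha_-\wedge d$, almost surely $\sup_{\xi,r}r^{-\gamma}M(B(\xi,r))<\infty$.
\end{cor}

For $\beta<d^2/8$ put $v_0=\sqrt{d^2/4-2\beta}$ and $\alpha_0=\beta/v_0$, the point where $f$ is maximal. For $\beta\ge d^2/8$ put $\alpha_0=\alpha_+$. The next lemma deals with the increasing part of the spectrum.

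\begin{lem}\label{lem:inc}
For $0<\alpha<\alpha_0$, almost surely $\dim\{\xi:\ldim(M,\xi)<\alpha\}\le f(\alpha)\vee0$.
\end{lem}

\begin{proof}
Let $v=\beta/\alpha$, and consider $\xi\in K$ with $\ldim(M,\xi)<\alpha$.

Suppose first that $v\ge d/2$. Then $\alpha\le2\beta/d$, which together with $\alpha<\alpha_0$ forces $\alpha<d$. If $s_n(\xi)>e^{-vn}$ for all large $n$, then the series in Proposition \ref{prop:ball} converges for every $\gamma<\alpha$, and so $\ldim(M,\xi)\ge\alpha$, a contradiction. Hence, for infinitely many $n$, the point $\xi$ lies in a ball $B(X_u(n),e^{-vn})$ with $u\in\cN(n)$ and $Y_u(n)\le e^{-vn}$. The expected number of these balls is
\[
e^{\beta n}\,\PP\big(B_n\le-(v-\tfrac d2)n\big)\le e^{vf(\alpha)n}.
\]
For $s>f(\alpha)\vee0$, the sum over all $n$ of the $s$-th powers of their radii has finite mean. This proves the bound.

Suppose next that $v<d/2$. Let $\theta=v+d/2$ and $q=1+(v^2-d^2/4)/(2\beta)$. As $\alpha<\alpha_0$ we have $q>0$, so this pair is admissible. By \eqref{eq:f}, $\theta-q\alpha=d-f(\alpha)$. For infinitely many $j$, the point $\xi$ lies in a cube $Q\in\mathcal D_j$ with $M(3Q)\ge2^{-j\alpha}$. By Lemma \ref{lem:frac} and Markov's inequality, the expected number of such cubes is at most
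\[
C2^{j(d+q\alpha-\theta+\eps)}=C2^{j(f(\alpha)+\eps)}
\]
for any $\eps>0$. We conclude as before.
\end{proof}

There is a decreasing part only if $\beta<d^2/8$. To handle it we cover the support by the limit sets of subtrees, as in \cite{LS} and \cite[Lemma 2.3]{Gel}.

\begin{lem}\label{lem:dec}
Let $\beta<d^2/8$. Almost surely $\dim\operatorname{supp}M\le f(\alpha_0)$. For $\alpha>\alpha_0$, almost surely the set $\{\xi\in\operatorname{supp}M:\ldim(M,\xi)>\alpha\}$ has dimension at most $f(\alpha)\vee0$, and it is empty if $f(\alpha)<0$.
\end{lem}

\begin{proof}
Let $\alpha>\alpha_0$, $v=\beta/\alpha<v_0$ and $\theta=d/2-v>0$. By \eqref{eq:f},
\begin{equation}\label{eq:neg}
\beta+\psi(\theta)=v(f(\alpha)-\theta)=\tfrac12(v^2-v_0^2)<0 .
\end{equation}
Let $\Delta_j=\max_{u\in\cN(j+1)}|X_u(j+1)-X_u(j)|$. By \eqref{eq:mom} and the many-to-one formula, $\EE[\Delta_j^\theta]\le Ce^{(\beta+\psi(\theta))j}$. So $L=\sum_{j\ge0}\Delta_j$ satisfies $\EE[L^\theta]<\infty$. It follows that $\pi(u)=\lim_nX_u(n)$ exists for every ray and is continuous on $\cN(\infty)$. By compactness, every point of $\operatorname{supp}M$ is the endpoint of a ray.

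For $u\in\cN(n)$, define $L_u$ in the same way as $L$, using only the times $j\ge n$ and the descendants of $u$. Every ray through $u$ ends in $B(X_u(n),L_u)$, and $0<L_u\le\sum_{j\ge n}\Delta_j\to0$. Also $L_u/Y_u(n)$ is a copy of $L$ independent of $\cF_n$. Therefore
\begin{equation}\label{eq:cover}
\EE\sum_{u\in\cN(n)}L_u^\theta=Ce^{v(f(\alpha)-\theta)n}.
\end{equation}
This is summable, so $\dim\operatorname{supp}M\le\theta$. As $\alpha\downarrow\alpha_0$, \eqref{eq:neg} shows that $\theta\to f(\alpha_0)$. This proves the first claim.

Write $u_n$ for the ancestor of $u$ at time $n$. We show that there is $\delta>0$ such that, almost surely, every ray satisfies $W_{u_n}>\delta$ infinitely often. Call step $n$ of a line of descent \emph{poor} if $e^{-\beta}\sum_{u'}W_{u'}\le\delta$, where $u'$ runs over the descendants of $u_n$ in $\cN(n+1)$ other than $u_{n+1}$. If $W_{u_n}\le\delta$, then step $n$ is poor. Let $c(\delta)$ be the expected number of $u\in\cN(1)$ whose step $0$ is poor. Since $W>0$, we have $c(\delta)\to\PP(|\cN(1)|=1)<1$ as $\delta\to0$. Fix $\delta$ with $c(\delta)<1$. Different steps involve disjoint subtrees, so the expected number of $u\in\cN(n+j)$ whose steps $n,\dots,n+j-1$ are all poor is $e^{\beta n}c(\delta)^j$. This tends to zero as $j\to\infty$, which proves the assertion.

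Now let $\xi=\pi(u)$ satisfy $\ldim(M,\xi)>\alpha$. For infinitely many $n$,
\[
\delta e^{-\beta n}\le M(B(\xi,2L_{u_n}))\le L_{u_n}^\alpha ,
\]
and so $L_{u_n}\ge ce^{-vn}$ with $c=\delta^{1/\alpha}$. For $0\le s\le\theta$, \eqref{eq:cover} gives
\[
\EE\sum_{u\in\cN(n)}L_u^s\,\mathbf 1\{L_u\ge ce^{-vn}\}\le Ce^{v(f(\alpha)-s)n}.
\]
This is summable if $s>f(\alpha)$. As $f(\alpha)<\theta$ by \eqref{eq:neg}, the dimension bound follows. If $f(\alpha)<0$ we may take $s=0$. Then only finitely many particles contribute, and the set is empty.
\end{proof}

Above the recurrence threshold, no ball can have very small mass.

\begin{lem}\label{lem:unif}
If $\beta>d^2/8$, then almost surely $\udim(M,\xi)\le\alpha_+$ for every $\xi\in\partial\DD$.
\end{lem}

\begin{proof}
In this proof balls are taken in $\partial\DD$. We first show that for every $\eps>0$, all small $r$ and all $\eta\in\partial\DD$,
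\begin{equation}\label{eq:seed}
\PP\big(M(B(\eta,r))\ge r^{\alpha_++\eps}\big)\ge r^{2\eps}.
\end{equation}
We have $F(\alpha_+)=d$. Let $\nu_\lambda$ be given by Corollary \ref{cor:lower} with $\alpha=\alpha_+$. Almost surely there are $r_0>0$ and a set $A$ with $\nu_\lambda(A)>0$ such that, for $\xi\in A$ and $r<r_0$,
\[
\nu_\lambda(B(\xi,r))\le r^{d-\eps},\qquad M(B(\xi,r/2))\ge r^{\alpha_++\eps}.
\]
By the first inequality, a maximal $r$-separated subset of $A$ has at least $\nu_\lambda(A)r^{\eps-d}$ points. So the $r/2$-neighbourhood of $A$ has $\sigma$-measure at least $cr^\eps$. By the second, every $\eta$ in this neighbourhood satisfies $M(B(\eta,r))\ge r^{\alpha_++\eps}$. Hence, for small deterministic $r$, the set of $\eta$ satisfying this inequality has measure at least $2r^{2\eps}$ with probability at least $1/2$. Fubini's theorem and rotation invariance give \eqref{eq:seed}.

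By the triangle inequality and the Markov property, $\EE[e^{\rho(o,Z_n)}]\le\EE[e^{\rho(o,Z_1)}]^n$. So there is a constant $\kappa$ such that, almost surely, the event
\[
G_n=\big\{|\cN(n)|\ge e^{\beta n/2}\text{ and }\rho(o,Z_u(n))\le\kappa n\text{ for all }u\in\cN(n)\big\}
\]
holds for all large $n$. Fix $T>\kappa$, and put $\eps=\beta/(8T)$ and $r_n=e^{-Tn}$. An isometry that moves $o$ by at most $\kappa n$ is $e^{\kappa n}$-Lipschitz on $\partial\DD$. Condition on $\cF_n$ and assume $G_n$. For fixed $\eta$, the events
\[
\big\{M^u(B(\eta,e^{\kappa n}r_n))\ge r_n^{\alpha_++\eps}\big\},\qquad u\in\cN(n),
\]
are independent. By \eqref{eq:seed}, for large $n$ each has probability at least $r_n^{2\eps}=e^{-\beta n/4}$. The probability that all of them fail is thus at most $\exp(-e^{\beta n/4})$. This remains summable after a union bound over an $r_n$-net of $O(e^{dTn})$ points $\eta$. By \eqref{eq:branch}, almost surely, for all large $n$ and all $\xi$,
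\[
M\big(B(\xi,2e^{-(T-\kappa)n})\big)\ge e^{-\beta n-T(\alpha_++\eps)n}.
\]
So $\udim(M,\xi)\le(\beta+T(\alpha_++\eps))/(T-\kappa)$ for all $\xi$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:M} we may replace $\mu_\infty$ by $M$. Part (i) is contained in Corollary \ref{cor:lower}.

For (ii), Corollary \ref{cor:holder} excludes values below $\alpha_-\wedge d$. If $\beta>d^2/8$, Lemma \ref{lem:unif} excludes values above $\alpha_+$. If $\beta<d^2/8$, then $f<0$ on $(\alpha_+,\infty)$, so Lemma \ref{lem:dec} excludes these values on the support. Off the support the local dimension is infinite.

In (iii), the lower bound follows from Corollary \ref{cor:lower} and (D1). For the upper bound, if $\alpha<\alpha_0$, apply Lemma \ref{lem:inc} along a sequence decreasing to $\alpha$. If $\alpha>\alpha_0$, apply Lemma \ref{lem:dec} along a sequence increasing to $\alpha$. If $\alpha=\alpha_0$, then either $\beta<d^2/8$ and we use the bound on the support, or $F(\alpha)=d$ and there is nothing to prove.

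The first claim of (iv) is Lemma \ref{lem:unif}. For fixed $\xi$, Lemma \ref{lem:frac}, Borel--Cantelli and \eqref{eq:adm} give $\ldim(M,\xi)\ge\alpha_+$ almost surely. The second claim follows by Fubini's theorem.
\end{proof}

\section{Regularity of $\mu_\infty$}\label{sec:reg}

In this section we prove the three parts of Theorem \ref{thm:2} in turn.

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
Finiteness is Corollary \ref{cor:holder}. If $\gamma>\alpha_-\wedge d$, there is $\alpha\in I$ with $\alpha<\gamma$ and $F(\alpha)>0$. By Theorem \ref{thm:1}(iii) some point has local dimension $\alpha$, so the supremum is infinite.
\end{proof}

For the other two parts we use the density of $\EE[M\mid\cF_n]$ and its largest term,
\[
D_n(\xi)=e^{-\beta n}\sum_{u\in\cN(n)}k(Z_u(n),\xi),\qquad D_n^*(\xi)=e^{-\beta n}\max_{u\in\cN(n)}k(Z_u(n),\xi).
\]

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
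A rotation taking $\xi$ to $\infty$ turns $k(z,\xi)/k(o,\xi)$ into $y^d$. So, for fixed $\xi$, the process $(D_n(\xi)/D_0(\xi))_n$ has the law of $(W_n(-d))_n$. Its limit has mean one if $d^2<2\beta$ and is zero otherwise.

Consider the probability measure $\widehat\PP$ on pairs (BBM, $\xi$) obtained by integrating $M$ against $\PP$. On the product of $\cF_n$ with the Borel sets, it has density $D_n/D_0$ with respect to $\PP\otimes\omega_o$. Hence the absolutely continuous part of $\widehat\PP$ has density $\lim_nD_n/D_0$; see \cite[Section 4.3.3]{Dur}. If $\beta\le d^2/2$ this part vanishes, and Fubini's theorem shows that $M$ is almost surely singular. If $\beta>d^2/2$ it has mass one, so almost surely $M$ has the Lebesgue density $D_\infty=\lim_nD_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(iii)]
All norms are taken on $K$.

\emph{Integrability.} We first show that $\|D_n^*\|_q$ almost surely decays exponentially for $1<q<q_*$. By scaling, $\int_{\RR^d}k(z,\xi)^q\,\dd\xi=Cy^{-d(q-1)}$. Hence
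\[
\|D_n^*\|_q^q\le Ce^{-\beta qn}\sum_{u\in\cN(n)}Y_u(n)^{-d(q-1)}.
\]
By \eqref{eq:mom}, the right side has mean $C\exp\big(n(q-1)(d^2q/2-\beta)\big)$. This settles the case $\beta\le\beta_1$. If $\beta>\beta_1$, put $x=\sqrt{2\beta}/d$, so that $x^2>x+1$. Either $q_*=\infty$, or $q_*-1=x^2/(1+2x-x^2)>x$. Increasing $q$ if necessary, we may therefore assume that $d(q-1)\ge\sqrt{2\beta}$. Then \eqref{eq:fast} bounds the right side by $C\exp\big(nv_*(q(d-\alpha_-)-d)\big)$, which decays because $q<q_*$.

Let $R_n(\xi)$ be given by Lemma \ref{lem:max} with $H=k(\cdot,\xi)$. Since $\EE\|R_n\|_p^p\le C_p$, almost surely $\|R_n\|_p=O(n+1)$ for every $p\geq2$. Take $q<q'<q_*$ and $p$ large. By \eqref{eq:sqrt} and H\"older's inequality,
\[
\big\|\sup_nD_n\big\|_q^{1/2}\le\|D_0\|_q^{1/2}+\sum_{n\ge0}\|R_n\|_p\,\|D_n^*\|_{q'}^{1/2}<\infty .
\]
In particular $D_\infty\in L^q(K)$.

\emph{Sharpness.} Let $\beta<\beta_2$, and suppose that the density is in $L^q$ with $1<q<\infty$. By H\"older's inequality, $\sum_{Q\in\mathcal D_j}M(3Q)^q\le C2^{-jd(q-1)}$. So at most $C2^{j(d-q(d-\alpha))}$ cubes of $\mathcal D_j$ satisfy $M(3Q)\ge2^{-j\alpha}$, and the same holds in the rotated copies of $K$. Covering as in Lemma \ref{lem:inc}, we see that, for every $\alpha$, the points of local dimension $\alpha$ form a set of dimension at most $(d-q(d-\alpha))\vee0$. For each fixed $\alpha\in(\alpha_-,d)$ we have $f(\alpha)>0$, so Theorem \ref{thm:1}(iii) and \eqref{eq:f} give, outside a null set,
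\[
q\le\frac{d-f(\alpha)}{d-\alpha}=\frac{\frac12(v+\frac d2)^2-\beta}{dv-\beta},\qquad v=\beta/\alpha .
\]
If $\beta<\beta_1$, then $v=2\beta/d-d/2$ lies in $(\beta/d,v_*)$ and gives $q\le2\beta/d^2$. If $\beta\ge\beta_1$, letting $\alpha\downarrow\alpha_-$ gives $q\le d/(d-\alpha_-)$.

\emph{Continuity.} Let $\beta>\beta_2$, so that $\tau=\beta-dv_*>0$. By \eqref{eq:fast}, $\|D_n^*\|_\infty\le Ce^{-\tau n}$. Since $q_*=\infty$, for every finite $p\ge2$ we get
\[
\|D_{n+1}-D_n\|_p\le\|R_n\|_{2p}\,\|D_n\|_p^{1/2}\,\|D_n^*\|_\infty^{1/2}\le C_p(n+1)e^{-\tau n/2}.
\]
Also $|\nabla_\xi k(z,\xi)|\le Cy^{-d-1}$, so $\operatorname{Lip}(D_n)\le Ce^{(d+1)v_*n}$ by \eqref{eq:fast}. Averaging over a subcube of side $s\le1$ shows that any Lipschitz function $\varphi$ on $K$ satisfies
\[
\|\varphi\|_\infty\le s^{-d/p}\|\varphi\|_p+\sqrt d\,s\operatorname{Lip}(\varphi).
\]
Take $\varphi=D_{n+1}-D_n$, $s=e^{-(d+2)v_*n}$ and $p$ large. Then $\|D_{n+1}-D_n\|_\infty$ decays exponentially, so the continuous functions $D_n$ converge uniformly on $K$.
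\end{proof}

\section{Hyperbolic groups}\label{sec:groups}

We use the following facts about the $\chi$-random walk $(S_n)$. Almost surely $|S_n|/n\to\ell>0$, and $S_n$ converges to a point of $\partial\Gamma$ \cite{Kai}. The law $\omega$ of this point satisfies
\begin{equation}\label{eq:stat}
\omega(A)=\sum_g\chi(g)\,\omega(g^{-1}A),
\end{equation}
and $\dim(\omega,\xi)=h/(\ell\log a)$ for $\omega$-almost every $\xi$ \cite{Tan}. We also need two geometric facts. Each $g\in\Gamma$ changes Gromov products by at most $|g|$, so it acts on $\partial\Gamma$ as a $Ca^{|g|}$-Lipschitz map. Moreover, there are $b>1$ and $C$ such that every finite sequence in $\Gamma$ satisfies
\begin{equation}\label{eq:chain}
b^{-(x_0|x_j)}\le C\sum_{i<j}b^{-(x_i|x_{i+1})};
\end{equation}
see \cite[Section 5]{Vai}.

Define $W_u$, $m_0$, $\QQ_0$ and $M$ as in Section \ref{sec:speed}, so that the rays through $u\in\cN(n)$ have mass $e^{-\beta n}W_u$. Write $S_u(n)$ for the positions. Under $\QQ_0$ the spine is a $\chi$-random walk. The offspring numbers along it are size-biased and independent of the walk, and the other children start ordinary branching random walks \cite{LPP}. In particular $\EE[M]=\omega$. As before, $m_0$ has no atoms.

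We again have $\mu_\infty=M/W$. Indeed, for $\varphi$ continuous on $\Gamma\cup\partial\Gamma$, dominated convergence gives $e^{-\beta n}\sum_uW_u\varphi(S_u(n))\to\int\varphi\,\dd M$. Replacing each $W_u$ by $1$ changes the left side by a centred variable of variance $O(e^{-\beta n})$, which tends to zero almost surely.

\begin{proof}[Proof of Theorem \ref{thm:3}]
\emph{Upper bound.} Let $s>h/(\ell\log a)$. The deterministic sets
\[
A_L=\{\xi:\omega(B(\xi,r))\ge r^s/L\text{ for all }r\le1\},\qquad L\in\mathbb N,
\]
together carry $\omega$, and hence almost surely carry $M$. An $r$-separated subset of $A_L$ has $O(r^{-s})$ points. By (D2), $\udim(M,\cdot)\le s$ almost everywhere for $M$.

Next fix $\eps\in(0,\ell)$. By the law of large numbers under $\QQ_0$, the measure $m_0$ is carried by the union of the sets
\[
T_L=\{u\in\cN(\infty):|S_u(n)|\ge(\ell-\eps)n-L\text{ for all }n\}.
\]
The steps are bounded, so rays in $T_L$ satisfy $(S_u(n)|S_u(n+1))\ge(\ell-\eps)n-L-C$. By \eqref{eq:chain}, two such rays that agree until generation $n$ have endpoints whose Gromov product is at least $(\ell-\eps)n-O(1)$. So the endpoints of $T_L$ are covered by $|\cN(n)|=O(e^{\beta n})$ sets of diameter $O(a^{-(\ell-\eps)n})$. By (D2), $\udim(M,\cdot)\le\beta/((\ell-\eps)\log a)$ almost everywhere for $M$.

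\emph{Lower bound.} Fix $0<\gamma<(\beta\wedge h)/(\ell\log a)$ and put
\[
\Phi(\eta)=\sup_{r>0}r^{-\gamma}\omega(B(\eta,r)).
\]
This is finite for $\omega$-almost every $\eta$. Work under $\QQ_0$. Let $(S_n)$ be the path of the spine, $\xi$ its limit, and $\xi_n=S_n^{-1}\xi$. The point $\xi_n$ is a fixed function of the steps after time $n$, so $(\xi_n)$ is stationary and ergodic with marginal $\omega$.

We claim that $\Phi(\xi_n)\le e^{o(n)}$ almost surely. If $\chi(g)>0$, then $B(g^{-1}\eta,r)\subset g^{-1}B(\eta,Cr)$, and $\omega(g^{-1}A)\le\omega(A)/\chi(g)$ by \eqref{eq:stat}. Hence $\Phi(\xi_{n+1})\le C\Phi(\xi_n)$ for a deterministic $C$. Choose $L$ with $\omega(\Phi\le L)>0$. By the ergodic theorem, the times $j$ with $\Phi(\xi_j)\le L$ have a positive asymptotic density. So the last of them before $n$ is $n-o(n)$, and the claim follows.

Now sort the rays by the generation in which they leave the spine. The size-biased offspring number has finite mean. By \eqref{eq:stat}, a child born at $S_n$ off the spine contributes on average $e^{-\beta(n+1)}\omega(S_n^{-1}A)$ to $M(A)$. Therefore
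\[
\QQ_0\big[M(B(\xi,r))\mid(S_n)_n\big]=C\sum_{n\ge0}e^{-\beta n}\omega\big(S_n^{-1}B(\xi,r)\big)\le Cr^\gamma\sum_{n\ge0}e^{-\beta n}a^{\gamma|S_n|}\Phi(\xi_n).
\]
The last series converges because $\gamma\ell\log a<\beta$. Conditional Markov and Borel--Cantelli along $r=2^{-j}$ give $\ldim(M,\xi)\ge\gamma$, $\QQ_0$-almost surely. Equivalently, almost surely this holds for $M$-almost every $\xi$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{quest}
The null set in Theorem \ref{thm:1}(iii) depends on $\alpha$. By monotonicity, our upper bounds hold for all $\alpha$ at once. Is the same true of the lower bounds, as it is for separated cascades \cite{Bar}?
\end{quest}

\begin{quest}
Theorem \ref{thm:2} leaves the endpoint exponents open. In particular, the density is unbounded for $d^2/2<\beta<\beta_2$ and continuous for $\beta>\beta_2$. At $\beta=\beta_2$ it lies in $L^q$ for every finite $q$. Is it continuous there?
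\end{quest}

\begin{quest}
What is the multifractal spectrum of $\mu_\infty$ in the setting of Theorem \ref{thm:3}? The harmonic measure may itself be multifractal, so the speed of a particle need not determine the mass that it places in a ball.
\end{quest}

\end{document}
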